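\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bounded Plurisubharmonic Functions for H\"older Domains]{Bounded Plurisubharmonic Exhaustion Functions for H\"older Pseudoconvex Domains in $\mathbb{CP}^n$}
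\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A domain is called hyperconvex if it carries a negative continuous plurisubharmonic function that tends to zero at the boundary. Diederich and Fornaess \cite{DiFo77} showed that bounded pseudoconvex domains in $\CC^n$ with $C^2$ boundary are hyperconvex. The regularity was lowered to $C^1$ by Kerzman and Rosay \cite{KeRo81}, to Lipschitz by Demailly \cite{Dem87} (see also \cite{Har08}), to log-Lipschitz by Avelin, Hed, and Persson \cite{AHP15}, to H\"older by Chen \cite{Che21}, and recently to mere continuity by Wang and Yang \cite{WaYa26} (see also Harz \cite{Harz26}). In $\CC^n$ the problem is local, because $|z|^2$ absorbs the errors made in patching.

In $\CP^n$ it is not local: Diederich and Ohsawa \cite{DiOh98} found a domain in $\CP^5$ which is locally but not globally hyperconvex. The available substitute for $|z|^2$ is Takeuchi's Theorem \cite{Tak64}, by which $-\log\delta$ is strictly plurisubharmonic, where $\delta$ is the Fubini-Study distance to the boundary. From it, Ohsawa and Sibony \cite{OhSi98} deduced hyperconvexity for $C^2$ boundaries. Harrington \cite{Har17} reached Lipschitz boundaries, for which he constructed a Lipschitz defining function $\rho$ with
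\begin{equation}\label{eq:harrington}
  i\ddbar(-(-\rho)^\eta)\geq C(-\rho)^\eta\omega
\end{equation}
for some $\eta,C>0$, where $\omega$ is the Fubini-Study form. We know of no weaker regularity hypothesis in the literature that suffices in every $\CP^n$.

We show that H\"older regularity suffices, with an exponent that depends only on the dimension. Throughout, $L=\log(2/\delta)$, and boundaries are graphs in affine charts (see Section \ref{sec:notation}).

\begin{thm}\label{thm:main}
  There is an absolute constant $c>0$ with the following property. Let $\Omega\subsetneq\CP^n$ be a pseudoconvex domain with $C^{0,\alpha}$ boundary, where $\alpha\geq1-cn^{-20}$. Then $\Omega$ is hyperconvex. More precisely, there are a smooth function $\lambda$ on $\Omega$ and a constant $C>0$ such that
  \[
    C^{-1}L^{-1}\leq-\lambda\leq CL^{-1}\quad\text{and}\quad i\ddbar\lambda\geq C^{-1}\lambda^2\omega.
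  \]
\end{thm}

For boundaries closer to Lipschitz, a shorter argument gives faster decay.

\begin{thm}\label{thm:rate}
  Let $\sigma\geq0$ be a smooth nondecreasing function on $[0,\infty)$ with $\sigma'\to0$ at infinity. Let $\Omega\subsetneq\CP^n$ be a pseudoconvex domain whose boundary has modulus of continuity $te^{\sigma(\log(1/t))}$. Then there are $\eta,M,C>0$ and a locally Lipschitz function $\lambda$ on $\Omega$ such that
  \[
    -\lambda\asymp\exp\left(-\eta\int_0^L\frac{ds}{M+\sigma(s)}\right)\quad\text{and}\quad i\ddbar\lambda\geq\frac{-\lambda}{C(M+\sigma(L))}\,\omega.
  \]
  If $\sigma=0$, then $\rho=-(-\lambda)^{M/\eta}$ is Lipschitz and comparable to $-\delta$.
\end{thm}

The case $\sigma=0$ is the estimate \eqref{eq:harrington}, and $\sigma(s)=\log(1+s)$ covers log-Lipschitz boundaries. The dependence on $n$ in Theorem \ref{thm:main} cannot be removed:

\begin{prop}\label{prop:counterexample}
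  For every $n\geq6$ there is $\kappa_n>0$, with $\kappa_n\geq1-Cn^{-1}\log n$ for an absolute constant $C$, such that for every $0<\alpha<\kappa_n$ some pseudoconvex domain in $\CP^n$ with $C^{0,\alpha}$ boundary is not hyperconvex. Its boundary is smooth and strictly pseudoconvex except along an elliptic curve.
\end{prop}

Chen \cite{Che21} has already remarked, referring to the construction in \cite{DiOh98}, that his theorem fails in $\CP^n$. That remark specifies no exponent, and the point of Proposition \ref{prop:counterexample} is that the exponent tends to $1$.

\begin{cor}
  Let $\alpha_n$ be the infimum of those $\alpha$ for which every pseudoconvex domain in $\CP^n$ with nonempty $C^{0,\alpha}$ boundary is hyperconvex. Then $\alpha_n<1$ for every $n$, and for $n\geq 6$ we have $\alpha_n>0$ and
  \[
    cn^{-20}\leq1-\alpha_n\leq Cn^{-1}\log n.
  \]
\end{cor}

\begin{rem}
  We do not determine $\alpha_n$ or the exact order of $1-\alpha_n$, and we have not tried to optimize the exponent $20$.
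\end{rem}

Section \ref{sec:notation} fixes notation. In Section \ref{sec:holder} we attach to each boundary chart a function $\ell_j$, defined on all of $\Omega$, such that $-e^{-\tau\ell_j}$ is plurisubharmonic in that chart. On a H\"older domain these functions may differ by a multiple of $L$, so the errors from a partition of unity are too large for Takeuchi's Theorem. One remedy is a strictly convex function of all the $\ell_j$. This proves Theorem \ref{thm:rate} in Section \ref{sec:rate}, but the H\"older exponent it reaches depends on the number of charts. For Theorem \ref{thm:main} we instead record all of the transverse directions in a single ellipsoid of holomorphic vector fields, chosen by minimizing a weighted Bergman kernel. The kernel is studied in Section \ref{sec:bergman}, and the minimization is carried out in Section \ref{sec:main}. Section \ref{sec:counterexample} proves Proposition \ref{prop:counterexample}.

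\section{Notation and Definitions}\label{sec:notation}

We write $z=[Z]$ with $Z\in\CC^{n+1}\setminus\{0\}$, and $\omega=i\ddbar\log|Z|$. If $z(t)$ is a holomorphic curve with tangent $X$ at $t=0$, then $\partial f(X)$ and $\Lv f(X)$ denote $\partial_t$ and $\partial_t\partial_{\bar t}$ of $f(z(t))$ at $0$. We often omit $X$, and we normalize $|X|$ so that $i\ddbar f\geq\omega$ means $\Lv f\geq|X|^2$. For linear maps, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert-Schmidt norm. Unless called absolute, constants $C$ may depend on the domain and on $\alpha$. They do not depend on the point or on the parameters $\tau$, $A$, $\Lambda$ below.

The function $L$ has a positive lower bound. Takeuchi's Theorem says that on a pseudoconvex domain $\Omega\subsetneq\CP^n$ we have $i\ddbar L\geq c_0\omega$ for some $c_0>0$. In particular, $\Omega$ is Stein.

An affine chart is $\tilde z=(Z^1,\ldots,Z^n)/Z^{n+1}$, where the $Z^k$ are any linear coordinates on $\CC^{n+1}$. Let $\varpi(t)$ be increasing, with $\varpi(t)/t$ nonincreasing, for small $t>0$. We say that $\partial\Omega$ has modulus of continuity $\varpi$ if every boundary point has a neighborhood in some affine chart in which
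\begin{equation}\label{eq:graph}
  \Omega=\{\im\tilde z^n<\varphi(\tilde z^1,\ldots,\tilde z^{n-1},\re\tilde z^n)\},\qquad|\varphi(x)-\varphi(y)|\leq C\varpi(|x-y|).
\end{equation}
For $\varpi(t)=t^\alpha$ we say that the boundary is $C^{0,\alpha}$. The charts in \cite{Har17} are affine. Below Lipschitz regularity the class of charts matters, and our proofs use that they are affine.

Let $\g$ be the space of linear maps of $\CC^{n+1}$, and let $r=\dim\g=(n+1)^2$. If $Y\in\g$ and $I+Y$ is invertible, put
\[
  z\oplus Y=[Z+YZ].
\]
In the chart \eqref{eq:graph}, let $v\in\g$ be the nilpotent rank one map $Z\mapsto-iZ^{n+1}e_n$. Then $z\oplus\zeta v$ is obtained by subtracting $i\zeta$ from $\tilde z^n$. We call the positive multiples of $v$ the vertical directions of the chart.

The average of $f$ at scale $t$ is $\hat f(z)=\int f(gz)\,d\nu_t(g)$, where $\nu_t$ is a standard mollifier on $U(n+1)$, supported on maps that move points by at most $t$. It is smooth, and its gradient is at most $C/t$ times the supremum of $|f|$ within distance $t$. Averaging preserves the inequalities $i\ddbar f\geq a\omega$, $a\in\mathbb R$. It also preserves plurisubharmonicity of $-e^{-\tau f}$ for $\tau>0$, because a geometric mean of positive superharmonic functions is superharmonic. For smooth $f$, this last property means $\Lv f\geq\tau|\partial f|^2$.

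\begin{rem}\label{rem:interior}
  It suffices to construct $\lambda$ on $\{L\geq L_0\}$. Indeed, choose $b>0$ with $\lambda<-b$ on $\{L=L_0\}$, then $L_1>L_0$ with $\lambda>-b/2$ on $\{L=L_1\}$, and put $a=b/(2L_1)$. Use $aL-b$ on $\{L\leq L_0\}$ and $\max\{\lambda,aL-b\}$ on $\{L_0\leq L\leq L_1\}$.
\end{rem}

\section{H\"older Boundaries}\label{sec:holder}

For a vertical direction $v_j$, we define on all of $\Omega$
\[
  \delta_j(z)=\sup\{s\leq1:z\oplus\zeta v_j\in\Omega\text{ for }|\zeta|<s\}.
\]
The local part of the next lemma is a variant of the generalized Oka lemma of Harz \cite{Harz26}. Like his, it rests on S{\l}odkowski's local maximum principle \cite{Slo81}: if $\Gamma$ is closed in an open set $O\subset\CC^2$ and $O\setminus\Gamma$ is pseudoconvex, then for $O'\Subset O$, a function plurisubharmonic near $\Gamma\cap\overline{O'}$ attains its maximum over that set on $\Gamma\cap\partial O'$.

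\begin{lem}\label{lem:vertical}
  Let $\Omega$ be pseudoconvex, and let $\partial\Omega$ have modulus of continuity $\varpi$. There are open sets $U_1,\ldots,U_m$ covering $\partial\Omega$, lying in charts \eqref{eq:graph} with vertical directions $v_j$, $|v_j|\leq1$, such that for each $0<\tau\leq\frac14$ there are upper semicontinuous functions $\ell_j\geq0$ on $\Omega$ with the following properties.
  \begin{enumerate}
    \item On $\Omega$, we have $0\leq\ell_j+\log\delta_j\leq10\tau$, $\ell_j\leq L+C$, and $i\ddbar\ell_j\geq-C\tau\omega$.
    \item On $U_j\cap\Omega$, the function $\rho_j=-e^{-\tau\ell_j}$ is plurisubharmonic and $\ell_j\geq-\log\varpi(\delta)-C$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose small neighborhoods $U_j\Subset\tilde U_j$ of finitely many boundary points, and scale $v_j$ so that $z\oplus tv_j\in\Omega$ for $z\in\tilde U_j\cap\Omega$ and $0\leq t\leq1$. Comparing such a $z$ with a nearest boundary point gives
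  \begin{equation}\label{eq:depth}
    \varphi(\tilde z^1,\ldots,\tilde z^{n-1},\re\tilde z^n)-\im\tilde z^n\leq C\varpi(\delta(z)).
  \end{equation}
  Hence $\delta_j\leq C\varpi(\delta)$ on $\tilde U_j\cap\Omega$. Clearly $\delta_j\geq\delta/C$ on $\Omega$.

  Let $\Gamma_z=\{\zeta\in\CC:z\oplus\zeta v_j\notin\Omega\}$. Let $O\subset\Omega$ be open. Suppose that $g\geq0$ is continuous and subharmonic on an open set containing $\Gamma_z$ for all $z\in O$, and that $g(\zeta)=0$ for $|\zeta|\geq1$. We claim that $g^*(z)=\max(\{0\}\cup g(\Gamma_z))$ is plurisubharmonic on $O$. It is upper semicontinuous by compactness. Let $f$ be an analytic disc in $O$, and let $h$ be a harmonic polynomial with $g^*\circ f\leq h$ on the unit circle. Then $h\geq0$ on the disc. The local maximum principle, applied to $g(\zeta)-h(t)$ on $\{(t,\zeta):\zeta\in\Gamma_{f(t)}\}$ in the unit bidisc, gives $g^*\circ f\leq h$ on the disc. This proves the claim.

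  With $g_0=\log^+(1/|\zeta|)$, we find that $g_0^*=-\log\delta_j$ is plurisubharmonic on $\Omega$. On $\CC\setminus[0,1]$, put $g_\tau=0$ for $|\zeta|\geq1$ and
  \[
    g_\tau(\zeta)=\left(-\tau^{-1}\log\re\left((-\zeta)^\tau\right)-10\tau\right)^+\quad\text{for }|\zeta|<1.
  \]
  Since $0\leq-\tau^{-1}\log\cos(\tau s)\leq6\tau$ for $|s|\leq\pi$, this vanishes near the unit circle, and $g_0-10\tau\leq g_\tau\leq g_0$. The function $1-e^{-\tau g_\tau}$ is locally the positive part of a harmonic function. By the claim, $-e^{-\tau g_\tau^*}$ is plurisubharmonic on $\tilde U_j\cap\Omega$, and hence so is $g_\tau^*$.

  Take $\chi\in C_0^\infty(\tilde U_j)$ with $0\leq\chi\leq1$ and $\chi=1$ on $U_j$. Let $\ell_j=\max\{g_0^*,g_\tau^*+10\tau\chi\}$ on $\tilde U_j\cap\Omega$, and $\ell_j=g_0^*$ elsewhere. Then $\ell_j=g_0^*$ off $\supp\chi$ and $\ell_j=g_\tau^*+10\tau$ on $U_j$, and all of the assertions follow.
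\end{proof}

Fix open sets $U_j'\Subset U_j$ and functions $\chi_j\in C_0^\infty(U_j')$ with $0\leq\chi_j\leq1$ and $\max_j\chi_j=1$ near $\partial\Omega$. Until the end of Section \ref{sec:main}, the boundary is $C^{0,\alpha}$ with $\frac12\leq\alpha<1$, and $\tau=\frac14$. Thus
\begin{equation}\label{eq:ell_L}
  \alpha L-C\leq\ell_j\leq L+C\quad\text{on }U_j\cap\Omega.
\end{equation}

\begin{lem}\label{lem:harnack}
  Let $z\in\Omega$ lie in a fixed compact subset of $U_j$ and be close to $\partial\Omega$. Then $\delta(z)\geq\delta_j(z)^{1/\alpha}/C$, and $|\ell_j(z')-\ell_j(z)|\leq C$ whenever $\dist(z,z')\leq e^{-3L(z)}$.
\end{lem}

\begin{proof}
  The first assertion is contained in \eqref{eq:ell_L}. If $|\zeta|\leq\delta_j(z)/2$, then $z\oplus(\zeta-\delta_j(z)/4)v_j\in\Omega$, so $z\oplus\zeta v_j$ lies at least $\delta_j(z)/C$ below the graph. By \eqref{eq:depth}, its distance to $\partial\Omega$ is at least $\delta(z)^2/C$, which is much larger than $e^{-3L(z)}$. Hence $\delta_j(z')\geq\delta_j(z)/2$. The same argument applies with $z$ and $z'$ exchanged.
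\end{proof}

\section{Bergman Kernel Computations}\label{sec:bergman}

For an open set $D$ and a weight $\phi$, let
\[
  K_{D,\phi}(z)=\sup\left\{|f(z)|^2:f\in\mathcal O(D),\ \int_D|f|^2e^{-\phi}\,dV\leq1\right\},
\]
where $dV$ is the Fubini-Study volume. We use three known results.
\begin{enumerate}
  \item[(A)] (Berndtsson \cite{Ber06}.) If $\phi$ is plurisubharmonic on a pseudoconvex open set $D\subset\CC^k_t\times\CC^n_z$, then the function $\log K_{D_t,\phi(t,\cdot)}(z)$ formed from the slices $D_t$ is plurisubharmonic on $D$. (The density of $dV$ only adds a plurisubharmonic weight.)
  \item[(B)] (B{\l}ocki \cite{Blo13}, Guan and Zhou \cite{GuZh15}.) If $\psi$ is plurisubharmonic on a pseudoconvex domain $D\subset\{|t|<1\}\times\CC^k$, then each $f\in\mathcal O(D_0)$ has a holomorphic extension $\tilde f$ with $\int_D|\tilde f|^2e^{-\psi}\leq\pi\int_{D_0}|f|^2e^{-\psi}$, for Lebesgue measure.
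  \item[(C)] (B{\l}ocki \cite{Blo93}, as used in \cite{Her00,Blo05}.) Let $D\subset\CC^n$ be a hyperconvex domain of diameter at most $1$, and let $G_z$ be its pluricomplex Green function with pole $z$. For $a>0$,
  \[
    \int|G_z|^n(dd^c\max\{G_w,-a\})^n\leq(2\pi)^nn!\,a^{n-1}|G_w(z)|.
  \]
  The measure here has mass $(2\pi)^n$ and lives on $\{G_w=-a\}$ \cite{Dem87}. Hence there is $w'$ with $|w'-w|\leq e^{-a}$ and $|G_z(w')|^n\leq n!\,a^{n-1}|G_w(z)|$.
\end{enumerate}

We first show that the kernel at $z$ is determined, up to a constant, by a region where $\ell_j$ is nearly constant. The use of sublevel sets follows Berndtsson and Lempert \cite{BeLe16}, and the Green function estimate follows \cite{Her00,Blo05}.

\begin{lem}\label{lem:localization}
  Every $z\in\Omega\cap\supp\chi_j$ close to $\partial\Omega$ has an open neighborhood $D_z\subset U_j'\cap\Omega$ such that
  \begin{equation}\label{eq:Dz}
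    |\ell_j-\ell_j(z)|\leq C\log L(z)\quad\text{on }D_z,
  \end{equation}
  and $K_{D_z,\phi}(z)\leq C'K_{\Omega,\phi}(z)$ for every plurisubharmonic $\phi$ on $\Omega$ with $0\leq\phi\leq C_0L$. Here $C'$ depends on $C_0$, but not on $\phi$ or $z$.
\end{lem}

\begin{proof}
  Write $l=L(z)$, and work in the $j$th chart. Let $B\Subset U_j'$ be a Euclidean ball of small fixed radius about $z$. Let $D$ be the component of $\Omega\cap B$ containing $z$, and let $D_0=D\cap\frac12B$. Since $\rho_j\to0$ at $\partial\Omega$, the domain $D$ is hyperconvex. We have
  \[
    K_{D_0,\phi}(z)\leq CK_{\Omega,\phi}(z)
  \]
  by the usual argument: cut off a holomorphic function on $D_0$, and correct it by H\"ormander's estimate on $\Omega$ with the weight $\phi+2n\log\sin\dist(\cdot,z)$. The complex Hessian of this weight is at least $-2n\omega$, while the Ricci form is $2(n+1)\omega$.

  Suppose that $u<0$ is plurisubharmonic on a pseudoconvex open set $D'\subset D_0$ containing the ball $\{|w-z|<e^{-4l}\}$, and that $u\leq-l$ on this ball. By (A), applied to $\{u(w)+\re t<0\}$, the function $k(s)=\log K_{\{u<-s\},\phi}(z)$ is convex for $s<l$. The constant function gives $k(0)\geq-C$, and the mean value inequality gives $k(l/2)\leq Cl$. Therefore $k(1)\leq k(0)+C$, that is,
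  \begin{equation}\label{eq:shrink}
    K_{\{u<-1\},\phi}(z)\leq CK_{D',\phi}(z).
  \end{equation}

  By Lemma \ref{lem:harnack}, we may apply \eqref{eq:shrink} on $D_0$ to $u_1=C_1l\rho_j/|\rho_j(z)|$ with $C_1$ large. On $D_1=\{u_1<-1\}$ we have $\ell_j\leq\ell_j(z)+4\log(C_1l)$, and so $L\leq3l$ by \eqref{eq:ell_L}. Let $G$ be the Green function of $D$. Then
  \[
    u_2(w)=\max\{G_z(w'):|w'-w|\leq e^{-4l}\}
  \]
  is negative and plurisubharmonic on $D_1$. Since $G_z(w')\leq\log|w'-z|+l+C$, we may apply \eqref{eq:shrink} to $u_2$. Thus $D_z=\{w\in D_1:u_2(w)<-1\}$ satisfies the kernel estimate and the upper bound in \eqref{eq:Dz}.

  For the lower bound, let $w\in D_1$ satisfy $|\rho_j(w)|\geq C_2l^n|\rho_j(z)|$. By Lemma \ref{lem:harnack}, $\rho_j\leq\rho_j(w)/C$ near the closed ball of radius $e^{-10l}$ about $w$, so this ball does not contain $z$. Consider the function which equals $\log|\cdot-w|$ in the ball and $\max\{\log|\cdot-w|,C_3l\rho_j/|\rho_j(w)|\}$ outside it. For $C_3$ large, it is negative and plurisubharmonic on $D$. Hence $|G_w(z)|\leq C_3C_2^{-1}l^{1-n}$. If $C_2$ is large, (C) with $a=4l$ gives $u_2(w)\geq-1$, so $w\notin D_z$.
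\end{proof}

Our weights are built from the ellipsoids in $\g$ which keep a given point inside $\Omega$. For $z\in\Omega$, let
\[
  \E_z=\left\{E\in GL(\g):\|E\|<\tfrac12e^{-\alpha L(z)},\ z\oplus EY\in\Omega\text{ whenever }|Y|\leq1\right\}.
\]
Put $\eps=10^{-4}r^{-3}$. For $A\in GL(\g)$, with $dE$ denoting Lebesgue measure, define
\[
  \phi_A(z)=-\log\int_{\E_z}\left(1+|E^{-1}A|^2\right)^{-\eps}dE,\qquad\K(z,A)=\log K_{\Omega,\phi_A}(z).
\]
Both depend on $A$ only through $AA^*$.

\begin{lem}\label{lem:psh}
  The functions $\phi_A(z)$ and $\K(z,A)$ are plurisubharmonic on $\Omega\times GL(\g)$, and $\K$ is smooth. After subtracting $\eps\log(1+|A|^2)$, each lies between $-C$ and $3r^2L+C$.
\end{lem}

\begin{proof}
  On $\E_z$ we have $|E^{-1}A|\geq|A|$, which gives the lower bound for $\phi_A$. For small $a>0$, the set $\E_z$ contains every $E$ with $\|E-a\delta I\|<a\delta/2$, which gives the upper bound $(2r^2+2)L+C$. The bounds for $\K$ follow from the constant function and the mean value inequality.

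  The plurisubharmonicity of $\phi$ is a case of the integral minimum principle of Deng, Zhang, and Zhou \cite{DZZ14}, and we derive it from (B). Upper semicontinuity follows from Fatou's Lemma. Let $(z(t),A(t))$, $|t|<1$, be a small analytic disc, and write $\phi(t)=\phi_{A(t)}(z(t))$. The set $\{(t,E):E\in\E_{z(t)}\}$ is open and is an intersection of pseudoconvex sets, so it is pseudoconvex. Its slices are connected, being balanced domains minus a hypersurface. Extend the function $1$ from the central slice by (B), with the weight $\eps\log(1+|E^{-1}A(t)|^2)$, and average over $E\mapsto EU$, $U\in U(r)$. The orbits are maximally totally real, so the result is a function $f(t)$ alone. It satisfies $f(0)=1$ and $\pi^{-1}\int|f|^2e^{-\phi}\leq e^{-\phi(0)}$. Jensen's inequality gives $\phi(0)\leq\pi^{-1}\int\phi$.

  Removing a hyperplane from $\Omega$ does not change the kernel, so $\K$ is plurisubharmonic by (A). Finally, the derivatives in $A$ of $(1+|E^{-1}A|^2)^{-\eps}$ are bounded by multiples of this function, uniformly in $E$ and locally uniformly in $A$. So the weights $\phi_A$ define equivalent inner products on one Hilbert space, depending smoothly on $A$ in operator norm. Hence $\K$ is smooth.
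\end{proof}

In particular, Lemma \ref{lem:localization} applies to $\phi_A$ uniformly in $A$, after adding a constant. Since $K_{\Omega,\phi}\leq K_{D_z,\phi}$, we obtain for $s\in\mathbb R$
\begin{equation}\label{eq:compare}
  \phi_{A'}\leq\phi_A+s\text{ on }D_z\quad\Longrightarrow\quad\K(z,A')\leq\K(z,A)+s+C.
\end{equation}
The next lemma shows how far $A$ can be stretched at bounded cost.

\begin{lem}\label{lem:stretch}
  Let $z\in U_j'\cap\Omega$ be close to $\partial\Omega$, and put $s=e^{-\ell_j(z)}L(z)^{-5}$. Let $w\in\g$ satisfy either $w=\zeta v_j$ with $|\zeta|\leq s$, or $|w|\leq s^{1/\alpha}$. If $A'A'^*=AA^*+ww^*$, then $\phi_{A'}(z)\leq\phi_A(z)+C$.
\end{lem}

Here and below, $w\xi^*$ is the map $Y\mapsto\langle Y,\xi\rangle w$ on $\g$.

\begin{proof}
  Write $l=L(z)$. Let $E\in\E_z$, and let $Y$ lie in the image under $E$ of the closed unit ball. The function $\rho_j(z\oplus tY)$ is negative and subharmonic for $|t|\leq1$. By Lemma \ref{lem:harnack}, it is at most $\rho_j(z)/C$ for $|t|\leq e^{-3l}$. Comparison with a multiple of $\log|t|$ gives $\rho_j(z')\leq\rho_j(z)/(Cl)$ at $z'=z\oplus Y/2$. Hence
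  \[
    \delta_j(z')\geq ls/C\quad\text{and}\quad\delta(z')\geq(ls)^{1/\alpha}/C.
  \]
  Since $v_j$ has rank one, $z\oplus(Y/2+\zeta v_j)=z'\oplus\zeta'v_j$ with $|\zeta'|\leq2|\zeta|$. For either kind of $w$, it follows that $z\oplus(Y/2+tw)\in\Omega$ when $|t|\leq1$. Also $|w|<\frac14e^{-\alpha l}$ by \eqref{eq:ell_L}. So for each unit vector $\xi$, the map $E'=\frac12E+w\xi^*$ belongs to $\E_z$ if it is invertible.

  Let $b=2E^{-1}w$. Among the vectors of a fixed orthonormal basis and their negatives, choose $\xi$ with $\re\langle b,\xi\rangle\geq0$ and $|\langle b,\xi\rangle|\geq|b|/\sqrt r$. Then $E'$ is invertible, with
  \[
    E'^{-1}=2\left(I-\frac{b\xi^*}{1+\langle b,\xi\rangle}\right)E^{-1},\qquad E'^{-1}w=\frac b{1+\langle b,\xi\rangle}.
  \]
  Therefore $|E'^{-1}A'|^2=|E'^{-1}A|^2+|E'^{-1}w|^2\leq C(1+|E^{-1}A|^2)$. The map $E\mapsto E'$ consists of $2r$ affine pieces with the same constant Jacobian, and the lemma follows by changing variables.
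\end{proof}

Fix $(z,A)$, and let $k$ be an extremal function of norm one for $K_{\Omega,\phi_A}(z)$. Put $B=E^{-1}A$. Let $\Ex$ denote integration against the probability measure $|k(z')|^2(1+|B|^2)^{-\eps}\,dE\,dV(z')$ on $\{(z',E):E\in\E_{z'}\}$, and set
\[
  M=\Ex\,\frac{B^*B}{1+|B|^2}.
\]
When $M$ is nearly scalar, the Levi form of $\K$ controls nilpotent variations of $A$.

\begin{lem}\label{lem:nilpotent}
  For every linear map $R$ of $\g$, we have $\partial\K(0,AR)=\eps\tr(MR)$. Suppose that $I\leq4rM\leq(1+\frac1r)I$, and that $R=N+S-\mu I$ with $N$ nilpotent and $\mu\in\CC$. Then for every $X$,
  \[
    \|N\|^2\leq10^6r^6\,\Lv\K(X,AR)+200r^3|S|^2+0.03|\mu|^2.
  \]
\end{lem}

\begin{proof}
  Let $\psi(t)=\eps\log(1+|B+tBR|^2)$. Using $k$ as a competitor gives
  \[
    \K(z(t),A+tAR)\geq\log|k(z(t))|^2-\log\Ex\,e^{\psi(0)-\psi(t)},
  \]
  with equality at $t=0$. At $t=0$ we have $\psi_t=\eps\langle BR,B\rangle/(1+|B|^2)$, which gives the first assertion. We also get $\Lv\K\geq\Ex\psi_{t\bar t}-\Ex|\psi_t|^2$. Here $|\psi_t|\leq\eps\|R\|$, and
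  \[
    \psi_{t\bar t}\geq\eps\frac{\dist(BR,\CC B)^2}{1+|B|^2}\geq\frac\eps2\,\frac{\dist(BN,\CC B)^2}{1+|B|^2}-\eps|S|^2.
  \]
  We claim that
  \begin{equation}\label{eq:nilpotent}
    s^2:=4r\,\Ex\,\frac{\dist(BN,\CC B)^2}{1+|B|^2}\geq\frac{\|N\|^2}{9r^2}.
  \end{equation}
  Granting this, we have
  \[
    \eps^{-1}\Lv\K\geq\frac{\|N\|^2}{72r^3}-|S|^2-3\eps\left(\|N\|^2+|S|^2+|\mu|^2\right)\geq\frac{\|N\|^2}{100r^3}-2|S|^2-3\eps|\mu|^2,
  \]
  which is the desired estimate.

  To prove \eqref{eq:nilpotent}, assume $\|N\|=1$. Map $\g$ into the $\g$-valued $L^2$ space of our measure by $VY=\sqrt{4r}\,BY/\sqrt{1+|B|^2}$, so that $V^*V=4rM$. Let $T$ be multiplication by $\langle BN,B\rangle/|B|^2$. Then $\|T\|\leq1$ and $\|VN-TV\|\leq s$. Since $N^r=0$, telescoping gives $\|T^rV\|\leq rs$. Choose $Y$ with $|Y|=|NY|=1$, so that $\|TVY\|\geq1-s$. By H\"older's inequality,
  \[
    1-rs\leq\|TVY\|^r\leq\|T^rVY\|\,\|VY\|^{r-1}\leq2rs.\qedhere
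  \]
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We work on one shell $\Omega_\Lambda=\{\Lambda/2\leq L\leq2\Lambda\}$ at a time, with $\Lambda$ large. Let $\hat L$ and $\hat\ell_j$ be the averages of $L$ and $\ell_j$ at scale $e^{-7\Lambda}$. Near $\Omega_\Lambda$ we have $|\hat L-L|\leq1$, and $|\hat\ell_j-\ell_j|\leq C$ on $\supp\chi_j$ by Lemma \ref{lem:harnack}. The main step is the following.

\begin{prop}\label{prop:shell}
  There is an absolute constant $C_*$ such that, for all large $\Lambda$, some smooth function $P$ near $\Omega_\Lambda$ satisfies
  \[
    |P|\leq10r^2\Lambda\quad\text{and}\quad|\partial\hat L|^2\leq C_*r^8(1-\alpha)\Lambda\,\Lv P.
  \]
\end{prop}

Put $\gamma=10(1-\alpha)\Lambda$, $d=\Lambda^{1/4}$, and
\[
  F(x)=\frac\eps{4r}\left(-\left(1+\frac1{2r}\right)x+\frac1{4r}\sqrt{x^2+\gamma^2}\right).
\]
Then $F''>0$, and
\begin{equation}\label{eq:F}
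  1+\frac1{4r}\leq-\frac{4r}\eps F'\leq1+\frac3{4r},\qquad F''\geq\frac\eps{48r^2\gamma}\text{ on }[-\gamma,\gamma].
\end{equation}
Fix a smooth convex nondecreasing function $H\geq0$ with $H(s)=s^2$ for $s\geq1$. Given $(z,A)$, let $e^{x_1}\geq\cdots\geq e^{x_r}$ be the eigenvalues of $e^{2\hat L(z)}A^*A$, and let
\[
  y_j=\log|A^{-1}v_j|-\hat\ell_j(z)+2d.
\]
We define
\[
  \Phi(z,A)=\K(z,A)+\sum_{i=1}^rF(x_i)+2\hat L+\frac1\gamma\sum_{j=1}^m\chi_j^2H(y_j)+\Lambda^{-1/2}\sum_{j=1}^m\hat\ell_j
\]
and $P(z)=\inf_A\Phi(z,A)$. Since $\Phi(z,AU)=\Phi(z,A)$ for unitary $U$, we may assume at any one point that $e^{2\hat L}A^*A=\diag(e^{x_i})$.

At such a point, in the direction $(X,AR)$ and with $\mu=2\partial\hat L(X)$, we have
\begin{equation}\label{eq:spectral}
  \Lv\sum_iF(x_i)=\sum_{i,k}\frac{F'(x_i)-F'(x_k)}{1-e^{x_k-x_i}}\,|(R+\mu I)_{ik}|^2+2\sum_iF'(x_i)\,\Lv\hat L,
\end{equation}
where the quotient means $F''(x_i)$ if $x_i=x_k$. To see this for $X=0$, put $G=F\circ\log$, $a_i=e^{x_i}$, and $D=\diag(a_i)$. Applying $\partial_t\partial_{\bar t}$ to $\tr G((I+tR)^*D(I+tR))$ gives
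\[
  \sum_{i,k}\left(a_iG'(a_k)+a_i^2\,\frac{G'(a_i)-G'(a_k)}{a_i-a_k}\right)|R_{ik}|^2,
\]
which simplifies to \eqref{eq:spectral}. In general, write $\hat L(z(t))=\re h(t)+|t|^2\Lv\hat L+O(|t|^3)$ with $h$ holomorphic and $h'(0)=\mu$, and absorb $e^h$ into $A$. All of the quotients in \eqref{eq:spectral} are positive, and those with $i\leq k$ are at least $\min_{[x_r,x_1]}F''$.

The next lemma is the smooth case of the argument behind the minimum principle of Kiselman \cite{Kis78} and Loeb \cite{Loe85}.

\begin{lem}\label{lem:minimum}
  The infimum defining $P$ is attained, and $P$ is smooth. If $A$ is a minimizer at $z$, then for every $X$ there is $R$ with $\Lv P(X)=\Lv\Phi(X,AR)$.
\end{lem}

\begin{proof}
  For fixed $z$, Lemma \ref{lem:psh} and \eqref{eq:F} bound $\Phi$ below by $\frac\eps2x_1^++\frac\eps{4r}(-x_r)^+$ minus a constant, so the infimum is attained. The function $\Phi(z,\cdot)$ is strictly plurisubharmonic, by Lemma \ref{lem:psh}, \eqref{eq:spectral}, and the plurisubharmonicity of $\log|A^{-1}v_j|$. For Hermitian $Q\neq0$, the function $\Phi(z,Ae^{tQ})$ depends only on $\re t$, so it has positive second derivative in $\re t$. Any two points of $GL(\g)/U(r)$ lie on such a curve. Hence the minimum on this quotient is unique and nondegenerate, and it depends smoothly on $z$.

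  Along a holomorphic curve $z(t)$, the minimizers $A_t$ thus satisfy $A_tA_t^*=A(I+tR+\bar tR^*)A^*+O(|t|^2)$ for some $R$. So $A+tAR$ is within $O(|t|^2)$ of a minimizer, and $\Phi(z(t),A+tAR)=P(z(t))+O(|t|^4)$.
\end{proof}

\begin{lem}\label{lem:position}
  Let $\Lambda$ be large, and let $A$ be a minimizer at a point $z$ near $\Omega_\Lambda$. Then $|x_i|\leq\gamma$ for all $i$, and $d\leq y_j\leq3d$ whenever $z\in\supp\chi_j$. Moreover, $I\leq4rM\leq(1+\frac1r)I$.
\end{lem}

\begin{proof}
  Let $z\in\supp\chi_j$, and write $l=L(z)$. Let $w$ be either $e^{-\ell_j(z)-d/2}v_j$ or any vector of length $e^{-(l+d)/\alpha}$. By \eqref{eq:Dz} and \eqref{eq:ell_L}, Lemma \ref{lem:stretch} applies to $w$ at every point of $D_z$. Replace $A$ by $A'$, where $A'A'^*=AA^*+ww^*$. By \eqref{eq:compare}, $\K$ increases by at most $C$. No $y_k$ increases, no $x_i$ decreases, and $\sum x_i$ increases by $\log(1+|A^{-1}w|^2)$. Since $F'\leq-\eps/(4r)$, minimality forces $|A^{-1}w|\leq C$. The two choices of $w$ give
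  \[
    y_j\leq3d,\qquad x_r\geq2l-2(l+d)/\alpha-C\geq-\gamma.
  \]

  Next, we claim that $|E^{-1}A|\leq e^{d/2}$ for some $z'\in D_z$ and $E\in\E_{z'}$. If not, then $A'=e^{-d/2}A$ satisfies $\phi_{A'}\leq\phi_A-\eps d+1$ on $D_z$. By \eqref{eq:compare}, replacing $A$ by $A'$ lowers $\K$ by at least $\eps d-C$. It raises $\sum F(x_i)$ by at most $\eps d/2$. By the upper bounds for the $y_k$ just proved, it raises the terms containing $H$ by at most $16md^2/\gamma$ in total. For large $\Lambda$ this contradicts minimality.

  For these $z'$ and $E$, the definition of $\E_{z'}$ gives
  \[
    \delta_j(z')^{-1}\leq|E^{-1}v_j|\leq e^{d/2}|A^{-1}v_j|,\qquad\|A\|\leq e^{d/2-\alpha L(z')}.
  \]
  With \eqref{eq:Dz}, the first estimate gives $y_j\geq d$. Since $L(z')\geq\alpha l-C\log l$, the second gives $x_1\leq2(1-\alpha^2)l+2d\leq\gamma$, and also $|A|\leq1$.

  Finally, the derivative of $\Phi$ in $A$ vanishes. By Lemma \ref{lem:nilpotent}, this says that $\eps M+\diag(F'(x_i))=O(d/\gamma)$. The bounds for $M$ follow from \eqref{eq:F}.
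\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shell}]
  The bound for $|P|$ follows from Lemma \ref{lem:psh}, since $|x_i|\leq\gamma$ and $|A|\leq1$ at a minimizer.

  Fix $z$, a minimizer $A$, and $X$. Let $R$ be given by Lemma \ref{lem:minimum}, and let $\mu=2\partial\hat L(X)$. Write $R+\mu I=S+N$, where $S$ is upper triangular and $N$ is strictly lower triangular. By \eqref{eq:F} and \eqref{eq:spectral},
  \[
    \Lv\left(\sum F(x_i)+2\hat L\right)\geq\frac\eps{48r^2\gamma}|S|^2+c_0|X|^2.
  \]
  If $z\in\supp\chi_k$, then $H(y_k)=y_k^2$ nearby. Since $\Lv y_k\geq-\Lv\hat\ell_k$, the Cauchy-Schwarz inequality gives
  \[
    \Lv(\chi_k^2y_k^2)\geq\chi_k^2|\partial y_k|^2-2\chi_k^2y_k\Lv\hat\ell_k-Cd^2|X|^2.
  \]
  In the resulting bound for $\Lv\Phi$, the coefficient of $\Lv\hat\ell_k$ is $\Lambda^{-1/2}-2\chi_k^2y_k/\gamma$, which lies between $\frac12\Lambda^{-1/2}$ and $\Lambda^{-1/2}$. Choose $j$ with $\chi_j(z)=1$. We use $\Lv\hat\ell_j\geq\frac14|\partial\hat\ell_j|^2$ for this index, and $\Lv\hat\ell_k\geq-C|X|^2$ for the others. The errors are $O(\Lambda^{-1/2})|X|^2$, so $c_0|X|^2$ absorbs them. This leaves
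  \begin{equation}\label{eq:levi}
    \Lv P\geq\Lv\K+\frac\eps{48r^2\gamma}|S|^2+\frac1\gamma\left(|\partial y_j|^2+|\partial\hat\ell_j|^2\right),
  \end{equation}
  where every term on the right is nonnegative.

  Let $\xi=A^{-1}v_j/|A^{-1}v_j|$. Because $v_j$ is a constant element of $\g$,
  \[
    2(\partial y_j+\partial\hat\ell_j)=-\langle R\xi,\xi\rangle=\mu-\langle(S+N)\xi,\xi\rangle.
  \]
  Hence $|\mu|^2\leq24(|\partial y_j|^2+|\partial\hat\ell_j|^2)+3|S|^2+3\|N\|^2$. Estimate $\|N\|^2$ by Lemma \ref{lem:nilpotent}, move $0.09|\mu|^2$ to the left, and use \eqref{eq:levi}. Since $\eps=10^{-4}r^{-3}$, we find that $|\mu|^2$ is at most an absolute constant times $r^8\gamma\,\Lv P$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Decreasing $\alpha$, we may assume that $\alpha=1-cn^{-20}$. We choose $c\leq\frac12$ so that $10^5C_*r^{10}(1-\alpha)\leq1$ for all $n$. On $\Omega_\Lambda$, put
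\[
  f_\Lambda=-\frac\Lambda{\hat L^2}-\frac1\Lambda+\frac P{1000r^2\Lambda^2}.
\]
For large $\Lambda$, Proposition \ref{prop:shell} gives
\[
  \Lv f_\Lambda\geq\frac{2\Lambda}{\hat L^3}\Lv\hat L+\left(\frac{100}{\Lambda^3}-\frac{6\Lambda}{\hat L^4}\right)|\partial\hat L|^2\geq\frac{c_0}{5\Lambda^2}|X|^2,\qquad\left|Lf_\Lambda+\frac\Lambda L+\frac L\Lambda\right|\leq0.03.
\]
Near $\partial\Omega$, let $\lambda(z)$ be the maximum of $f_\Lambda(z)$ over those powers of two $\Lambda$ for which $z\in\Omega_\Lambda$. One of these has $2^{-1/2}\leq\Lambda/L\leq2^{1/2}$, so $-2.2\leq L\lambda\leq-1.9$. On the other hand, $Lf_\Lambda\leq-2.4$ near $\partial\Omega_\Lambda$. Thus $\lambda$ is locally the maximum of finitely many $f_\Lambda$, and $i\ddbar\lambda\geq C^{-1}L^{-2}\omega$. Extend $\lambda$ by Remark \ref{rem:interior}. Richberg's theorem \cite{Ric68} provides a smooth function between $\lambda$ and $\lambda/2$ whose complex Hessian satisfies half of the same lower bound. This completes the proof.

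\section{Nearly Lipschitz Boundaries}\label{sec:rate}

We prove Theorem \ref{thm:rate}, using only Lemma \ref{lem:vertical}. Let $m$ be as in that lemma. Changing $\sigma$ on a bounded interval affects only constants, so we may assume $0\leq\sigma'\leq\frac1{5m}$. Choose $\tau$ so that $i\ddbar\ell_j\geq-\frac{c_0}{2m}\omega$ for all $j$, and choose $\ell_0=L+C$ so that $\ell_j\leq\ell_0$. Put
\[
  \Sigma=M+\sigma,\qquad\psi(x)=\int_0^x\frac{ds}{\Sigma(s)},\qquad\beta=\frac1{90m}.
\]
Near $\partial\Omega$, let $\hat\ell_0,\ldots,\hat\ell_m$ be the averages at a common scale that is at most $\delta/2$. Take $M\geq90m/\tau$ so large that $\hat\ell_0-\hat\ell_j\leq\Sigma(\hat\ell_0)$ on $\supp\chi_j$, whatever the scale. Set
\[
  Q=\sum_{i=0}^me^{\psi(\hat\ell_i)},\qquad p_i=e^{\psi(\hat\ell_i)}/Q,\qquad\xi_i=\partial\hat\ell_i/\Sigma(\hat\ell_i).
\]
Differentiating gives
\[
  \frac{\Lv(-Q^{-\beta})}{\beta Q^{-\beta}}=\sum_ip_i\left((1-\sigma'(\hat\ell_i))|\xi_i|^2+\frac{\Lv\hat\ell_i}{\Sigma(\hat\ell_i)}\right)-(1+\beta)\Big|\sum_ip_i\xi_i\Big|^2.
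\]
Since $e^\psi$ is convex, $p_i/\Sigma(\hat\ell_i)$ is largest for $i=0$. So at a point where $\chi_j=1$, the right side is at least
\begin{equation}\label{eq:rate}
  \frac{c_0p_0}{2\Sigma(\hat\ell_0)}|X|^2+\left(1-\frac1{5m}\right)\sum_{i\neq j}p_i|\xi_i|^2+\tau Mp_j|\xi_j|^2-(1+\beta)\Big|\sum_ip_i\xi_i\Big|^2.
\end{equation}
From $\hat\ell_0-\hat\ell_j\leq\Sigma(\hat\ell_j)+\frac15(\hat\ell_0-\hat\ell_j)$ we get $\psi(\hat\ell_0)-\psi(\hat\ell_j)\leq\frac54$. Hence $p_j\geq(1+me^{5/4})^{-1}\geq\frac2{9m}$, and
\[
  \frac{1-p_j}{1-\frac1{5m}}+\frac{p_j}{\tau M}\leq1-\frac1{45m}+\frac1{90m}\leq\frac1{1+\beta}.
\]
By the Cauchy-Schwarz inequality, the last three terms of \eqref{eq:rate} have a nonnegative sum. Let $\eta=\beta/2$ and $\Theta=e^{-\eta\psi(L)}$, which tends to zero at $\partial\Omega$. Since $p_0\geq1/(m+1)$, we have shown that
\begin{equation}\label{eq:Q}
  Q^{-\beta}\asymp\Theta^2,\qquad i\ddbar(-Q^{-\beta})\geq\frac{\Theta^2}{C\Sigma(L)}\omega,
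\end{equation}
with constants independent of the scale.

Fix a large $b$. For large $k$, let $O_k=\{b^{-1}\leq2^k\Theta\leq b\}$ and $t_k=\frac14\min_{O_k}\delta$. Form $Q$ at scale $t_k$, and let $q_k$ be the average of $Q^{-\beta}$ at the same scale. On $O_k$ it satisfies \eqref{eq:Q} and $|\nabla q_k|\leq C\Theta^2/t_k$. For $f_k=-2^kq_k-2^{-k}$, we have $-f_k/\Theta\asymp2^k\Theta+(2^k\Theta)^{-1}$, with constants independent of $b$. If $b$ is large, then $\lambda=\max\{f_k:z\in O_k\}$ is not attained by $f_k$ near $\partial O_k$. So $\lambda$ is locally the maximum of finitely many $f_k$, and it has the required properties near $\partial\Omega$. Extend it by Remark \ref{rem:interior}.

If $\sigma=0$, then $\Theta\asymp\delta^{\eta/M}$, and $t_k\asymp\delta$ on $O_k$. Hence $|\nabla\lambda|\leq C\Theta/\delta$, and $-(-\lambda)^{M/\eta}$ has bounded gradient. As it vanishes on $\partial\Omega$, it is Lipschitz. This proves Theorem \ref{thm:rate}.

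\section{A Counterexample}\label{sec:counterexample}

The domain will contain a punctured disc that spirals onto an elliptic curve in the boundary. This obstruction comes from Ohsawa's example \cite{Ohs82}, on which \cite{DiOh98} is based. Our task is to thicken the disc in such a way that the boundary is a H\"older graph. Symbols from Sections \ref{sec:holder}--\ref{sec:rate} are reused with new meanings.

Embed $\cC=\CC/2\pi\mathbb Z[i]$, with coordinate $z$, as a cubic in the plane $\{Z^3=0\}$ of $\CP^3=\{[Z^0:\cdots:Z^3]\}$. We arrange that $[0:0:1:0]\notin\cC$ and that the line $\{Z^1=Z^3=0\}$ is transverse to $\cC$ in this plane.

\begin{lem}\label{lem:wells}
  For each $m\geq3$ there are $a\in\mathbb N$ and $0<\kappa<1$, with $\kappa\geq1-Cm^{-1}\log m$ for an absolute $C$, and for $1\leq j\leq m$ there are a finite disjoint union $K_j\subset\cC$ of closed discs, a nonzero linear form $s_j(Z^0,Z^1)$, and a smooth subharmonic function $q_j$ on $\CC$, such that
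  \begin{enumerate}
    \item the interiors of the $K_j$ cover $\cC$, and $dq_j=0$ over a neighborhood $V_j$ of $K_j$;
    \item $q_je^{-a\re z}$ descends to $\cC$ and takes values in $[\kappa,1]$;
    \item $\Delta q_j>0$ over the zeros of $s_j$ on $\cC$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Entries may be repeated, so it suffices to treat $m=3$ with some $\kappa>0$, and all large $m$.

  Cover $\cC$ by the interiors of three smooth closed discs $K_j$, and take slightly larger discs $K_j'$. Choose pairwise independent $s_j$. After moving the discs by a diffeomorphism, we may assume $s_j\neq0$ on $K_j'$. Modify $\re z$ periodically by creating a minimum and a saddle, to obtain a Morse function $f$. Composing $f$ with a diffeomorphism of $\cC$ isotopic to the identity, we may assume that $K_j$ and $K_j'$ are sublevel discs around the minimum, and that $\Delta f>0$ at both critical points. Then $\Delta f+a|\nabla f|^2>0$ for large $a$, so $e^{af}$ is strictly subharmonic. On one lift of $K_j'$, replace $e^{af}$ by a regularized maximum with a constant lying between its values on $\partial K_j$ and $\partial K_j'$. Do the same equivariantly on the other lifts. A small multiple of the result is $q_j$.

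  For large $m$ we take $a=1$. Let $H_0\leq0$ be smooth on $\CC\setminus\{0\}$, equal to $\log|z|$ for $|z|\leq\frac12$, and zero for $|z|\geq1$. For a large integer $k$, let
  \[
    g(z)=e^{\re z}+\epsilon\sum_{p\in2\pi k^{-1}\mathbb Z[i]}e^{\re p}H_0(k(z-p)),\qquad\epsilon=c_1k^{-2}.
  \]
  If $c_1$ is a small absolute constant, $g$ is strictly subharmonic. For $|z-p|\leq\epsilon/10$,
  \[
    \left|e^{-\re p}g(z)-1-\epsilon\log(k|z-p|)\right|\leq\epsilon/5.
  \]
  So the constant $e^{\re p}(1+\epsilon\log(k\epsilon/10)-\epsilon)$ is less than $g$ on $|z-p|=\epsilon/10$ and greater than $g$ on $|z-p|\leq\epsilon/50$. In $|z-p|<\epsilon/10$, replace $g$ by a regularized maximum with this constant, equivariantly in $p$. The result $q$ satisfies $1-Ck^{-2}\log k\leq qe^{-\re z}\leq1$.

  Let $K$ be the union of the discs $|z-p|\leq\epsilon/100$. The interiors of at most $Ck^2$ translates $K_j=K+z_j$ cover $\cC$. Put $q_j(z)=e^{\re z_j}q(z-z_j)$. The subset of $\cC$ over which $\Delta q_j=0$ has area $O(k^{-2})$, so $[Z^0:Z^1]$ does not map it onto $\CP^1$. This gives $s_j$. Finally, take $k$ comparable to $\sqrt m$.
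\end{proof}

Let $n=m+3$ and $\alpha<\kappa$. Fix $b<1$ with $\alpha<b\kappa$.

\subsection*{Coordinates}
The group $g_u(Z)=(Z^0,Z^1,Z^2+uZ^0,Z^3+uZ^1)$, $u\in\CC$, preserves every $s_j$. By our choice of embedding, its generator is nowhere tangent to $\cC$. So $(z,u)\mapsto g_u(z)$ embeds $\cC\times\{|u|<u_0\}$ as a surface $\mathcal X\subset\CP^3$. Write points of $\CP^n$ as $[Z:W_1:\cdots:W_m]$. Using $g_u$, the normal bundle of $\mathcal X$ in $\CP^n$ is
\[
  \mathcal M=\{|u|<u_0\}\times\left(\mathcal N\oplus\mathcal O(1)^{\oplus m}\right),
\]
where the bundles are over $\cC$, and $\mathcal N$ is the line bundle normal to $\mathcal X$ in $\CP^3$. Fix a Hermitian norm on $\mathcal N$. We use local coordinates $(z,u,\nu,w_1,\ldots,w_m)$, with $w_j=W_j/s_j$ away from the zeros of $s_j$.

Choose a smooth tubular neighborhood of $\mathcal X$ in $\CP^3$, with retraction $\pi$. For each $j$, choose a smooth isomorphism $\mathcal O(1)\to\pi^*\mathcal O(1)$ that is the identity over $\mathcal X$ and takes $s_j$ to $\pi^*s_j$ over $V_j$. These choices identify neighborhoods of $\cC$ in $\CP^n$ and in $\mathcal M$. In local holomorphic coordinates on the two sides, the identification has the form
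\begin{equation}\label{eq:identification}
  (z,u,\nu,w_j)\mapsto\left(z+O(|\nu|),\ u+O(|\nu|),\ \nu+O(|\nu|^2),\ (1+O(|\nu|))w_j\right).
\end{equation}
The error terms are smooth functions of $(z,u,\nu)$, and $w_j$ is unchanged over $V_j$.

\subsection*{The fiber functions}
Fix a smooth convex function $h$ with $h(s)=0$ for $s\leq0$, $h(s)=e^{-1/s}$ for small $s>0$, and $h$ affine for large $s$. Then $sh'(s)\geq h(s)$.

The set $K_j$ is holomorphically convex in $\cC\setminus\{s_j=0\}$. So this curve carries a smooth strictly subharmonic function $f_j$ that is negative on $K_j$ and positive outside a compact subset of $V_j$ \cite[Theorem 5.1.6]{Hor90}. Take $\chi_j\in C_0^\infty(V_j)$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ near $\{f_j\leq0\}$. Put $\psi_j=A_0h(f_j)$ and
\begin{align*}
  Q_j(z,w)&=e^{\psi_j}|w|^2+\chi_j\left(h(-\re w)-\re(w^2)\right)\\
  &=(e^{\psi_j}-\chi_j)|w|^2+\chi_j\left(h(-\re w)+2(\im w)^2\right).
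\end{align*}
This is plurisubharmonic where $\chi_j$ is locally constant. On $\supp d\chi_j$, the Levi forms of the two terms in the first line are bounded below by $e^{A_0/C}/(CA_0)$ and $-C$, respectively, times $|w|^2|dz|^2+|dw|^2$. We fix $A_0$ so large that $Q_j$ is plurisubharmonic there too. Near the zeros of $s_j$, within a compact subset of $\{\Delta q_j>0\}$, we alter $\psi_j$ so that $e^{\psi_j}|w_j|^2$ becomes a smooth Hermitian metric on $\mathcal O(1)$.

For a parameter $\theta>0$, put
\[
  T=\theta e^{a\re z},\qquad\hat w_j=e^{\theta q_j(z)}w_j,\qquad E_j=Q_j(z,\hat w_j).
\]
Note that $\kappa T\leq\theta q_j\leq T$. When $T$ is large, the following hold.
\begin{enumerate}
  \item[(i)] For fixed $\theta$, $E_j$ is plurisubharmonic on $\mathcal M$. Indeed, over $V_j$ the factor $e^{\theta q_j}$ is locally constant. Off $\supp\chi_j$ we have $E_j=e^{2\theta q_j+\psi_j}|w_j|^2$, and $\theta\Delta q_j$ is large where $\psi_j$ was altered.
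  \item[(ii)] $\theta\partial_\theta E_j\geq E_j\geq0$.
  \item[(iii)] If $E_j\leq2$, then $\chi_j\re\hat w_j\geq-C$. Moreover $|\hat w_j|\leq C$, unless $\chi_j=1$ near $z$.
\end{enumerate}

\subsection*{The domain}
Write $ue^{az}=x+iy$. Let $\varrho$ be a smooth function on $(0,\infty)$ with $x/2\leq\varrho(x)\leq2x$, $\varrho(e^{2\pi a}x)=e^{2\pi a}\varrho(x)$, and $\varrho=1$ near $1$. Put $\varrho(x)=0$ for $x\leq0$. Define
\begin{align*}
  R&=h(-\theta x)+A_1h(\theta x-1)\sin^2\left(\frac{\log x}{2a}\right)+A_2\theta^2y^2,\\
  F&=\frac{T_0}T+R+e^{2T}\|\nu\|^2+\sum_jE_j,\\
  G&=h(\theta\varrho(x)-4)+\sum_j\chi_je^{b\theta q_j}\re w_j,
\end{align*}
where the middle term of $R$ is zero for $x\leq0$. These functions and $T$ are invariant under $z\mapsto z+2\pi i$ and under $(z,\theta)\mapsto(z+2\pi,e^{-2\pi a}\theta)$. So they are smooth functions of $T$ and a point $p\in\mathcal M$.

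The first term of $G$ vanishes for $\theta x\leq2$. Choose $A_1$ so large that $R\leq2$ and $\theta x\geq2$ force $\varrho$ to be constant near $x$. Then on $\{R\leq2\}$, the first term of $G$ is locally a function of $\theta$ alone. Next choose $A_2$ so large that $(\partial_x^2+\partial_y^2)R\geq\theta^2$. The constant $T_0$ is chosen last and is large, and the constants $C$ below do not depend on it. With $F_0=F-T_0/T$, we have
\begin{equation}\label{eq:F_theta}
  \theta\partial_\theta F_0\geq F_0\geq0\quad\text{for }T\geq T_0/2.
\end{equation}

Where $F_0\leq2$ and $T\geq T_0/2$, (iii) shows that each term of $G$ is at least $-Ce^{-(1-b)\kappa T}$. It follows that
\begin{equation}\label{eq:G_theta}
  \theta\partial_\theta G\geq G-\tfrac12
\end{equation}
there. On $\{F\leq2,\ G=1\}$, each term of $G$ thus has modulus at most $2$, and so
\begin{equation}\label{eq:sizes}
  |u|\leq C/T,\qquad|\nu|\leq Ce^{-T},\qquad|w_j|\leq Ce^{-b\theta q_j},\qquad\tfrac12\leq\theta\partial_\theta G\leq CT.
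\end{equation}
In particular, these points $p$ lie close to $\cC$.

For a given $p$, at most one $\theta$ satisfies $F<2$ and $G=1$. Indeed, between two such values we would have $F_0\leq2$ by \eqref{eq:F_theta}, and then \eqref{eq:G_theta} prevents $G$ from returning to $1$. So $\{F<2,\ G=1\}$ projects diffeomorphically onto an open set $\mathcal U$, which we regard as a subset of $\CP^n$. On $\mathcal U$, we view $T$ as a smooth function of $p$, and we write $\tilde F(p)=F(\theta(p),p)$.

Fix a regular value $c_2\in(1,2)$ of $\tilde F$, and let $\Omega'=\{\tilde F<c_2\}$. Since $G=0$ over $\cC$, the set $\mathcal U$ misses $\cC$. Together with \eqref{eq:sizes}, this shows that $\{\tilde F\leq c_2\}\cup\cC$ is compact, and that on $\{\tilde F\leq c_2\}$ we have $T\to\infty$ exactly when $p\to\cC$.

\begin{lem}
  If $T_0$ is large, then $\tilde F$ and $\tilde F+T$ are strictly plurisubharmonic on $\mathcal U\subset\CP^n$.
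\end{lem}

\begin{proof}
  Fix $p\in\mathcal U$, and take $z$ in a fixed fundamental domain, so that $\theta\asymp T$. Rescale $\nu$ and $w_j$ by the values at $p$ of $e^T$ and $e^{\theta q_j}$. All estimates below are made at $p$ in these coordinates.

  The derivatives of $F$ of order at most two, including those in $\theta$, are $O(T^C)$. By (iii), this is clear except for a term $E_j$ with $\chi_j=1$ nearby. In that case $q_j$ is locally constant, and
  \[
    E_j=(e^{\psi_j}-1)|\hat w_j|^2+h(-\re\hat w_j)+2(\im\hat w_j)^2\leq2.
  \]
  The last two terms have bounded derivatives. For the first, $|\hat w_j|\leq e^T$ by \eqref{eq:sizes}. By our choice of $h$, the derivatives of $e^{\psi_j}-1$ of order at most two are $O(\psi_j(1+|\log\psi_j|)^4)$. The claim follows by considering $\psi_j\geq e^{-4T}$ and $\psi_j<e^{-4T}$ separately.

  For fixed $\theta$, every term of $F$ is plurisubharmonic on $\mathcal M$. The Levi form of $T_0/T$ is at least $|dz|^2/(CT)$, and that of $R$ is at least $|d(ue^{az})|^2$. Each remaining term depends only on $z$ and one fiber variable, and its Levi form in that variable is at least $1/C$. With the preceding bounds, the Levi form of $F(\theta,\cdot)$ on $\mathcal M$ is therefore at least $T^{-C}$ in every direction. The same holds for $F+T$.

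  By (iii) and the choice of $A_1$, the derivatives of $G$ of order one or two that involve a space variable are $O(T^Ce^{-(1-b)\kappa T})$. By \eqref{eq:sizes} and implicit differentiation, so are the first and second derivatives of $\theta(p)$. Finally, after rescaling, the first and second derivatives of \eqref{eq:identification} differ from those of the identity by $O(e^{-T})$. Here we use that $w_j$ is changed only where $\hat w_j$ is bounded. So substituting $\theta(p)$ and passing to the complex structure of $\CP^n$ change the Levi forms by exponentially small amounts. Since $T>T_0/2$, the lemma follows.
\end{proof}

Thus $\tilde F+T-\log(c_2-\tilde F)$ is a strictly plurisubharmonic exhaustion of $\Omega'$, and $\partial\Omega'\setminus\cC$ is smooth and strictly pseudoconvex.

\begin{lem}
  The curve $\cC$ lies in $\partial\Omega'$, and $\partial\Omega'$ is $C^{0,\alpha}$ near $\cC$.
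\end{lem}

\begin{proof}
  Let $p_0$ be an interior point of $K_j$. In the affine chart $\{s_j\neq0\}$, write $s=\re w_j$, and let $p'$ denote the remaining real coordinates. Near $p_0$ we have $\chi_j=1$ and $\psi_j=0$. Hence $\partial_sF\leq0$ and $\partial_sG=e^{b\theta q_j}$. On $\{\tilde F=c_2\}$ near $p_0$, $T$ is large, so \eqref{eq:F_theta} gives $\theta\partial_\theta F\geq c_2-2T_0/T\geq\frac12$. By \eqref{eq:sizes} and the preceding proof, on this set
  \begin{equation}\label{eq:slope}
    -\partial_s\tilde F\geq\frac{\partial_\theta F}{\partial_\theta G}\,\partial_sG\geq\frac{e^{b\theta q_j}}{CT},\qquad|\nabla\tilde F|\leq T^Ce^T.
  \end{equation}

  Consider a line in the $s$ direction through a point of $\cC$ near $p_0$. For small $s>0$ we have $G=1$ at $\theta=\log(1/s)/(bq_j)$, and there $F=T_0/T<1$. These points lie in $\Omega'$. For $s<0$ we have $G<0$ for all $\theta$, so these points lie outside $\overline{\Omega'}$. Hence there is a small box about $p_0$ whose top lies in $\Omega'$ and whose bottom lies outside $\overline{\Omega'}$. On the vertical segments in this box that miss $\cC$, \eqref{eq:slope} shows that every boundary point is a transverse crossing into $\Omega'$.

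  So every vertical segment meets $\partial\Omega'$ exactly once, and $\Omega'=\{s>\varphi(p')\}$ in the box. The function $\varphi$ has a closed graph, so it is continuous. Where $\varphi\neq0$ it is smooth. There, since $|\varphi|\leq Ce^{-b\theta q_j}$ and $\alpha<b\kappa$,
  \[
    |\varphi|^{1/\alpha-1}|\nabla\varphi|\leq T^Ce^{T-b\theta q_j/\alpha}\leq C.
  \]
  Thus $\varphi|\varphi|^{1/\alpha-1}$ is Lipschitz, and $\varphi$ is $C^{0,\alpha}$. Taking $\tilde z^n=-iw_j$ puts this in the form \eqref{eq:graph}.
\end{proof}

Since $\cC$ is connected, a single component $\Omega$ of $\Omega'$ contains all points of $\Omega'$ near $\cC$. It is a pseudoconvex domain with $C^{0,\alpha}$ boundary. Consider the curve
\[
  u=e^{-az},\qquad\nu=0,\qquad w_1=\cdots=w_m=0.
\]
On it $x=1$ and $y=0$. So $G=1$ for the constant $\theta$ with $h(\theta-4)=1$, and then $F=T_0/T\to0$ as $\re z\to\infty$. In the variable $\zeta=e^{-z}$, this curve is a holomorphic map of a small punctured disc into $\Omega\cap\mathcal X$, and it tends to $\cC\subset\partial\Omega$ as $\zeta\to0$. A negative plurisubharmonic exhaustion of $\Omega$ would pull back to a negative subharmonic function tending to $0$ at the puncture. The puncture is removable, so this contradicts the maximum principle. This proves Proposition \ref{prop:counterexample}, with $\kappa_n=\kappa$.

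\begin{thebibliography}{99}

\bibitem{AHP15} B. Avelin, L. Hed, and H. Persson, \emph{A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity}, Potential Anal. \textbf{43} (2015), 531--545.

\bibitem{Ber06} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier \textbf{56} (2006), 1633--1662.

\bibitem{BeLe16} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa-Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

\bibitem{Blo93} Z. B{\l}ocki, \emph{Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. \textbf{41} (1993), 151--157.

\bibitem{Blo05} Z. B{\l}ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2613--2625.

\bibitem{Blo13} Z. B{\l}ocki, \emph{Suita conjecture and the Ohsawa-Takegoshi extension theorem}, Invent. Math. \textbf{193} (2013), 149--158.

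\bibitem{Che21} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1009--1015; arXiv:2004.09696.

\bibitem{Dem87} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DZZ14} F. Deng, H. Zhang, and X. Zhou, \emph{Positivity of direct images of positively curved volume forms}, Math. Z. \textbf{278} (2014), 347--362.

\bibitem{DiFo77} K. Diederich and J. E. Fornaess, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{DiOh98} K. Diederich and T. Ohsawa, \emph{On pseudoconvex domains in $\mathbf P^n$}, Tokyo J. Math. \textbf{21} (1998), 353--358.

\bibitem{GuZh15} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. \textbf{181} (2015), 1139--1208.

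\bibitem{Har08} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008), 485--490.

\bibitem{Har17} P. S. Harrington, \emph{Bounded plurisubharmonic exhaustion functions for Lipschitz pseudoconvex domains in $\mathbb{CP}^n$}, J. Geom. Anal. \textbf{27} (2017), 3404--3440; arXiv:1510.03737.

\bibitem{Harz26} T. Harz, \emph{A generalized Oka lemma and hyperconvexity of subgraphs}, arXiv:2612.21245 (2026).

\bibitem{Her00} G. Herbort, \emph{The pluricomplex Green function on pseudoconvex domains with a smooth boundary}, Internat. J. Math. \textbf{11} (2000), 509--522.

\bibitem{Hor90} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem{KeRo81} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

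\bibitem{Kis78} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{Loe85} J.-J. Loeb, \emph{Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier \textbf{35} (1985), no. 4, 59--97.

\bibitem{Ohs82} T. Ohsawa, \emph{A Stein domain with smooth boundary which has a product structure}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 1185--1186.

\bibitem{OhSi98} T. Ohsawa and N. Sibony, \emph{Bounded p.s.h. functions and pseudoconvexity in K\"ahler manifold}, Nagoya Math. J. \textbf{149} (1998), 1--8.

\bibitem{Ric68} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{Slo81} Z. S{\l}odkowski, \emph{Analytic set-valued functions and spectra}, Math. Ann. \textbf{256} (1981), 363--386.

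\bibitem{Tak64} A. Takeuchi, \emph{Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J. Math. Soc. Japan \textbf{16} (1964), 159--181.

\bibitem{WaYa26} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768 (2026).

\end{thebibliography}
\end{document}
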